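\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\Var{\mathbf{Var}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of anti-concentration for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the anti-concentration inequality of Meka, Nguyen and Vu for polynomials of arbitrary degree. We show that a polynomial of degree $d$ and rank $r$, evaluated at random signs, lies in a given unit interval with probability at most $40d2^d/\sqrt r$.

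Bounds of this type were obtained recently by longer arguments. Ours compares the eigenvalues of a graph on the cube with those of a reweighted copy, and its only tool is the min--max principle. The versions for general independent variables follow by conditioning.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_1,\dots,\xi_n$ be independent Rademacher variables, that is, uniform random signs. An anti-concentration inequality limits the chance that a function of these signs falls in a short interval. Littlewood and Offord \cite{LO} proved such an inequality for linear functions in 1943, and Erd\H{o}s \cite{Er} found the optimal order.

\begin{theorem}
If $|a_i|\ge1$ for all $i$ and $I$ is an interval of length $1$, then
$$\P(a_1\xi_1+\dots+a_n\xi_n\in I)=O(n^{-1/2}).$$
\end{theorem}

We are concerned with higher degrees. Write $[n]=\{1,\dots,n\}$ and $\chi_S(x)=\prod_{i\in S}x_i$. For $d\ge1$, consider a polynomial with real coefficients
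\begin{equation}\label{form}
P=\sum_{S\subset[n],\ |S|\le d}a_S\chi_S .
\end{equation}
The role of $n$ is now played by the following parameter.

\begin{definition}
The \emph{rank} of $P$ is the maximum number of pairwise disjoint $d$-element sets $S$ with $|a_S|\ge1$.
\end{definition}

After work of Costello, Tao and Vu \cite{CTV}, Razborov and Viola \cite{RV} obtained the bound $O(r^{-1/(d2^{d+1})})$ for polynomials of rank $r$. Meka, Nguyen and Vu \cite[Theorem 1.6]{MNV} improved this considerably.

\begin{theorem}\label{thm:MNV}
For some absolute constant $B$, every polynomial \eqref{form} of rank $r\ge2$ and every interval $I$ of length $1$ satisfy
\begin{equation}\label{eq:MNV}
\P(P(\xi_1,\dots,\xi_n)\in I)\le\min\left(\frac{Bd^{4/3}\sqrt{\log r}}{r^{1/(4d+1)}},\ \frac{\exp(Bd^2(\log\log r)^2)}{\sqrt r}\right).
\end{equation}
\end{theorem}

Their proof uses a regularity lemma, the invariance principle, the Carbery--Wright inequality and estimates of Kane \cite{Ka}. The order $r^{-1/2}$ was later reached for $d=2$ by Kwan and Sauermann \cite{KS}. For general $d$ it was reached in 2026, in a note of Grebennikov \cite[Theorem 1.2]{Gr} presenting an argument found by GPT-6 Pro.

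\begin{theorem}\label{thm:Gr}
If $P$ has rank $r\ge1$, then $\P(|P(\xi_1,\dots,\xi_n)|\le1)=O(2^d\sqrt{d/r})$.
\end{theorem}

As noted in \cite{Gr}, this can also be derived from OpenAI's proof \cite{OA} of the asymptotic Gotsman--Linial conjecture, which needs several further ingredients. The argument in \cite{Gr} is the simplest route to Theorem \ref{thm:MNV} that we know of in the literature.

The purpose of this paper is to give a simpler one. We prove the following estimate from scratch, and it implies both bounds in \eqref{eq:MNV} for all $d$ and $r$.

\begin{theorem}\label{thm:main}
Every polynomial \eqref{form} of rank $r\ge1$ and every interval $I$ of length $1$ satisfy
$$\P(P(\xi_1,\dots,\xi_n)\in I)\le\frac{40\,d\,2^d}{\sqrt r}.$$
\end{theorem}

A sum of $r$ disjoint monomials shows that the order $r^{-1/2}$ is optimal, and an example in \cite{MNV} shows that a factor exponential in $d$ is necessary. Our bound is weaker than Theorem \ref{thm:Gr} by a factor of order $\sqrt d$ (see Remark \ref{rem}). The contribution is the proof.

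A standard conditioning argument carries the result over to other distributions.

\begin{theorem}\label{thm:general}
Let $\xi_1,\dots,\xi_n$ be any independent real random variables, and let $(\xi_i')$ be an independent copy of $(\xi_i)$. Suppose that $\P(|\xi_i-\xi_i'|\ge1)\ge\delta>0$ for all $i$. Then, with $P$, $r$ and $I$ as in Theorem \ref{thm:main},
$$\P(P(\xi_1,\dots,\xi_n)\in I)\le\frac{60\,d\,4^d}{\sqrt{\delta^dr}}.$$
\end{theorem}

This contains the other two anti-concentration theorems of Meka, Nguyen and Vu \cite[Theorems 1.7 and 1.8]{MNV}.

\begin{corollary}\label{cor}
In each of the following settings, \eqref{eq:MNV} holds with $\tilde r$ in place of $r$ and an absolute constant $B$, provided that $\tilde r\ge3$.
\begin{enumerate}
\item The $\xi_i$ are independent, equal to $1$ with probability $p$ and to $0$ otherwise, and $\tilde r=(2\min\{p,1-p\})^dr$.
\item The $\xi_i$ are independent, and $\tilde r=(p\epsilon)^dr$, where $p,\epsilon>0$ and $y_1,\dots,y_n\in\R$ are such that, for all $i$,
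$$\P(\xi_i\le y_i)\ge p,\qquad \P(\xi_i>y_i)\ge p,\qquad \P(|\xi_i-y_i|\ge1)\ge\epsilon.$$
\end{enumerate}
\end{corollary}

Let us compare our argument with the one in \cite{Gr}. That proof works with the matrix of multiplication by $f=1/(1+|P|^2)$ in the Fourier basis. At each level it bounds the singular values of an off-diagonal block, using the rank and the operator norm of the block. A double count over the levels and Stirling's formula turn this into a bound on the total influence of $f$. A Poincar\'e-type inequality on subcubes then relates the influence to the small ball probability.

We instead weight each edge $xy$ of a graph on the cube by $\cos(\theta(x)-\theta(y))$, where $\theta=\arctan P$. One line of computation shows that this moves no eigenvalue by more than $2d$, so the sum of the squared weights cannot drop by much. This replaces the whole influence calculation. Since we are free to choose the graph, the pigeonhole principle replaces the Poincar\'e-type inequality.

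Several ingredients come from earlier work. The reduction to a count of edges along which $P$ changes, through the observation that a top coefficient forces a large value on every subcube, appears in the journal version of \cite{MNV} and in \cite{Gr}. The fact that multiplication by a low-degree polynomial is a banded operator is central to \cite{ABKRT,Gr,OA}, and the normalization by $1+P^2$ is used in \cite{Gr}. Up to its constant, the inequality in Lemma \ref{lem} follows from \cite[Theorem 1.6]{Gr}; what is new is its proof by eigenvalue comparison. Reweighting the edges of the cube and applying the min--max principle recalls Huang's proof of the sensitivity conjecture \cite{Hu}, and \cite{OA} also compares a weighted operator with the adjacency matrix through sums of squared entries.

Section \ref{sec:lemma} contains the eigenvalue comparison. Theorems \ref{thm:main} and \ref{thm:MNV} are proved in Section \ref{sec:main}, and general distributions are treated in Section \ref{sec:general}. Logarithms are natural.

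\section{A spectral lemma}\label{sec:lemma}

Let $N=2^n$. We regard functions on $\{-1,1\}^n$ as vectors in $\R^N$, with the standard inner product. The monomials $\chi_T$, $T\subset[n]$, form an orthogonal basis, and $\chi_S\chi_T=\chi_{S\triangle T}$. For $F\subset[n]$, let $x^F$ be the point obtained from $x$ by changing the signs of the coordinates in $F$. Then
\begin{equation}\label{eq:flip}
\chi_T(x^F)=(-1)^{|T\cap F|}\chi_T(x).
\end{equation}

We use the easy half of the Courant--Fischer min--max principle: if $W$ is a real symmetric matrix and $\langle h,Wh\rangle\ge c\|h\|^2$ on a subspace of dimension $k$, then the $k$-th largest eigenvalue of $W$ is at least $c$. (The subspace contains a nonzero vector orthogonal to the top $k-1$ eigenvectors.)

\begin{lemma}\label{lem}
Let $P$ be of the form \eqref{form}, and let $\theta=\arctan P$. If $F_1,\dots,F_r\subset[n]$ are nonempty and pairwise disjoint, then
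\begin{equation}\label{eq:lem}
\sum_{j=1}^r\ \sum_{x\in\{-1,1\}^n}\sin^2\big(\theta(x)-\theta(x^{F_j})\big)\le4dN\sqrt r .
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of the $r$-regular graph that joins each $x$ to $x^{F_1},\dots,x^{F_r}$, and put
$$W(x,y)=A(x,y)\cos(\theta(x)-\theta(y)).$$
Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $A$, and $\mu_1\ge\dots\ge\mu_N$ those of $W$. We claim that $|\lambda_k-\mu_k|\le2d$ for every $k$.

By \eqref{eq:flip}, $\chi_T$ is an eigenvector of $A$ with eigenvalue $\sum_j(-1)^{|T\cap F_j|}$. A set $S$ of size at most $d$ meets at most $d$ of the $F_j$. Hence the eigenvalues of $\chi_T$ and $\chi_S\chi_T$ differ by at most $2d$.

Choose $k$ monomials with eigenvalues $\lambda_1,\dots,\lambda_k$, and let $g$ lie in their span. Then both $g$ and the product $Pg$ are combinations of monomials with eigenvalues at least $\lambda_k-2d$. Put $h=g/\cos\theta$, so that $g=h\cos\theta$ and $Pg=h\sin\theta$. The addition formula for the cosine gives
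$$\langle h,Wh\rangle=\langle g,Ag\rangle+\langle Pg,A(Pg)\rangle\ge(\lambda_k-2d)\big(\|g\|^2+\|Pg\|^2\big)=(\lambda_k-2d)\|h\|^2 .$$
These functions $h$ form a space of dimension $k$, so $\mu_k\ge\lambda_k-2d$. The same argument applied to $-A$ and $-W$ gives $\mu_k\le\lambda_k+2d$, and the claim follows.

The left side of \eqref{eq:lem} equals $\tr A^2-\tr W^2$. By the claim, the Cauchy--Schwarz inequality and $\sum_k\lambda_k^2=\tr A^2=rN$,
\[
\tr A^2-\tr W^2=\sum_k(\lambda_k^2-\mu_k^2)\le\sum_k2\lambda_k(\lambda_k-\mu_k)\le4d\sum_k|\lambda_k|\le4dN\sqrt r .\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:MNV}}\label{sec:main}

The idea is to choose the sets $F_j$ so that many edges lead from a point where $|P|$ is small to a point where it is large. Each such edge contributes a constant to \eqref{eq:lem}.

\subsection{Proof of Theorem \ref{thm:main}}
After changing the constant term of $P$, we may take $I=[-\frac12,\frac12]$. Let $Z$ be the set of $x\in\{-1,1\}^n$ with $|P(x)|\le\frac12$; we may assume that it is nonempty. Let $S_1,\dots,S_r$ be disjoint $d$-element sets with $|a_{S_j}|\ge1$.

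Fix $j$. The only set of size at most $d$ containing $S_j$ is $S_j$ itself, so \eqref{eq:flip} gives
$$2^{-d}\sum_{F\subset S_j}(-1)^{|F|}P(x^F)=a_{S_j}\chi_{S_j}(x).$$
Thus for each $x\in Z$ there is $F\subset S_j$, necessarily nonempty, with $|P(x^F)|\ge1$. By the pigeonhole principle, one nonempty set $F_j\subset S_j$ has this property for at least $2^{-d}|Z|$ points $x\in Z$.

If $|s|\le\frac12$ and $|t|\ge1$, then
$$\sin^2(\arctan s-\arctan t)=\frac{(s-t)^2}{(1+s^2)(1+t^2)}\ge\frac{t^2/4}{\frac54\cdot2t^2}=\frac1{10}.$$
Lemma \ref{lem} therefore gives $\frac1{10}\,r\,2^{-d}|Z|\le4dN\sqrt r$, that is, $|Z|/N\le40d2^d/\sqrt r$. \qed

\subsection{The two bounds in Theorem \ref{thm:MNV}}\label{sec:two}
Let $q$ be the probability in \eqref{eq:MNV}. By Theorem \ref{thm:main}, $q\le K^d/\sqrt r$ with $K=80$.

For the first bound, we use $q\le1$ to get
$$q\le q^{2/(4d+1)}\le\sqrt K\,r^{-1/(4d+1)}.$$
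Since $d^{4/3}\sqrt{\log r}\ge\frac12$, any $B\ge2\sqrt K$ will do.

For the second bound, note that $(\log\log r)^2\ge\frac1{120}$ for $r=2$ and for all real $r\ge3$. Hence $K^d\le\exp(Bd^2(\log\log r)^2)$ once $B\ge120\log K$. \qed

\begin{remark}\label{rem}
We have $\cos^2\theta=1/(1+P^2)$ and $|\cos^2s-\cos^2t|\le|\sin(s-t)|$. So Lemma \ref{lem} with $F_j=\{j\}$ bounds the total influence of $1/(1+P^2)$ by $4d\sqrt n$. For real $P$, this is the estimate from which Theorem \ref{thm:Gr} is deduced in \cite{Gr}. The extra factor $\sqrt d$ in Theorem \ref{thm:main} thus comes only from using the pigeonhole principle in place of \cite[Lemma 3.2]{Gr}.
\end{remark}

\section{General distributions}\label{sec:general}

\subsection{Proof of Theorem \ref{thm:general}}
As in \cite{MNV}, we condition until each variable has two possible values. Put $m=\delta^dr$. We may assume that $m\ge1$, as otherwise the bound is trivial.

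Let $u_i=(\xi_i+\xi_i')/2$ and $v_i=(\xi_i-\xi_i')/2$, and let $\eta_1,\dots,\eta_n$ be Rademacher variables independent of each other and of all the $\xi_i,\xi_i'$. Since $u_i+v_i\eta_i$ equals $\xi_i$ or $\xi_i'$ according to the sign of $\eta_i$, the vector $(u_i+v_i\eta_i)_i$ has the same law as $(\xi_i)_i$. Given $u$ and $v$, the polynomial
$$Q(z)=2^dP(u_1+v_1z_1,\dots,u_n+v_nz_n)$$
is of the form \eqref{form}. With $S_1,\dots,S_r$ as before, its coefficient at $S_j$ is $a_{S_j}\prod_{i\in S_j}(\xi_i-\xi_i')$.

Let $X$ count the indices $j$ such that $|\xi_i-\xi_i'|\ge1$ for all $i\in S_j$. Then $Q$ has rank at least $X$. As $X$ is a sum of independent indicators, $\Var X\le\E X$, and also $\E X\ge m$. Chebyshev's inequality gives $\P(X<m/2)\le4/m$. When $X\ge m/2$, we cover $2^dI$ by $2^d$ unit intervals and apply Theorem \ref{thm:main} to $Q(\eta)$. Altogether,
\[
\P(P(\xi_1,\dots,\xi_n)\in I)\le\frac4m+2^d\cdot\frac{40d2^d}{\sqrt{m/2}}\le\frac{60d4^d}{\sqrt m}. 
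\]
This proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor}}
In the first setting, we can take $\delta=2p(1-p)\ge\min\{p,1-p\}$. In the second, the events
$$\{\xi_i\ge y_i+1,\ \xi_i'\le y_i\}\qquad\text{and}\qquad\{\xi_i\le y_i-1,\ \xi_i'>y_i\}$$
are disjoint, have total probability at least $p\epsilon$, and each forces $|\xi_i-\xi_i'|\ge1$. So we can take $\delta=p\epsilon$.

In both cases $\delta^dr\ge2^{-d}\tilde r$, and Theorem \ref{thm:general} bounds the probability by $360^d/\sqrt{\tilde r}$. The calculation in Section \ref{sec:two}, with $K=360$ and $\tilde r$ in place of $r$, finishes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ABKRT}
S. Aaronson, S. Ben-David, R. Kothari, S. Rao and A. Tal, \emph{Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem}, Proc. 53rd ACM Symposium on Theory of Computing (2021), 1330--1342.

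\bibitem{CTV}
K. Costello, T. Tao and V. Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. 135 (2006), 395--413.

\bibitem{Er}
P. Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945), 898--902.

\bibitem{Gr}
A. Grebennikov, \emph{Optimal bound for the polynomial Littlewood--Offord problem}, arXiv:2610.08708 (2026).

\bibitem{Hu}
H. Huang, \emph{Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture}, Ann. of Math. 190 (2019), 949--955.

\bibitem{Ka}
D. M. Kane, \emph{The correct exponent for the Gotsman--Linial conjecture}, Comput. Complexity 23 (2014), 151--175.

\bibitem{KS}
M. Kwan and L. Sauermann, \emph{Resolution of the quadratic Littlewood--Offord problem}, Compos. Math. 161 (2025), 3089--3139.

\bibitem{LO}
J. E. Littlewood and A. C. Offord, \emph{On the number of real roots of a random algebraic equation. III}, Mat. Sbornik N.S. 12 (1943), 277--286.

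\bibitem{MNV}
R. Meka, O. Nguyen and V. Vu, \emph{Anti-concentration for polynomials of independent random variables}, arXiv:1507.00829 (2015); journal version in Theory Comput. 12 (2016). Statements and numbering follow the 2015 preprint.

\bibitem{OA}
OpenAI, \emph{Average sensitivity of polynomial threshold functions}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{RV}
A. Razborov and E. Viola, \emph{Real advantage}, ACM Trans. Comput. Theory 5 (2013), Article 17.

\end{thebibliography}

\end{document}
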